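# An Exact Trace Formula for Two Interacting Identical Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic orbit theory for identical particles is well understood when the particles do not interact. We derive an exact trace formula for two bosons with a zero-range interaction of any scattering length. They move on a closed hyperbolic three-manifold, where the single particle dynamics is fully chaotic. The interaction adds two kinds of orbit. On the first kind the particles collide repeatedly, and each collision contributes a scattering amplitude. On the second kind they travel together, with an amplitude governed by the Hurwitz zeta function. The second kind is as strong as particle exchange at high energy, however small the fixed scattering length. All asymptotic formulas are proved with error bounds.

## I. Introduction

Trace formulas express a quantum spectrum through classical periodic orbits. Gutzwiller's formula [1] does so asymptotically. In constant negative curvature, Selberg's formula [2] does so exactly.

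Sakhr and Whelan [3] extended the semiclassical theory to two identical noninteracting particles. They found a smooth term, a cross term in which one particle is at rest, a dynamical term in which both move, and an exchange term. They later treated any number of noninteracting particles [4]. Interactions were their stated goal.

Weak interactions have been included perturbatively [5], and there are trace formulas for lattice bosons at large particle number [6]. For contact interactions in one dimension, there are results for the smooth density [7] and a Berry–Tabor formula for the Lieb–Liniger gas [8].

In higher dimensions a contact interaction acts through diffraction. Diffractive trace formulas are known for one particle and fixed scatterers [9]. The closest to our work are the formulas for a point scatterer of Hillairet [10] and Ueberschär [11], where the perturbation has rank one. Two particles can collide anywhere, so our perturbation has infinite rank. They can also travel together with zero relative momentum, where the geometric theory of diffraction does not apply. We know of no earlier trace formula covering this situation.

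We solve the problem on every closed oriented hyperbolic three-manifold, without expanding in the coupling. The main result is the exact formula (13). Its semiclassical form, Eq. (15), holds uniformly from the noninteracting limit up to infinite scattering length. As a consequence we locate all singularities of the Fourier transform of the spectrum. The technical estimates are proved in the appendices.

## II. Background Theory

### A. Single Particle Trace Formula

Let $M=\Gamma\backslash\mathbb H^3$ be closed and oriented, with curvature $-1$ and volume $V$. We set $\hbar=2m=1$. The Hamiltonian $-\Delta-1$ has levels $\kappa_j^2$, with $\kappa_j$ real or in $i(0,1]$. Its heat kernel on $\mathbb H^3$ is
$$
p_t(r)=(4\pi t)^{-3/2}J(r)e^{-r^2/4t},\qquad J(r)=\frac{r}{\sinh r}. \tag{1}
$$
A radial kernel $b(r)$, summed over $\Gamma$, multiplies the $j$th eigenfunction by
$$
\frac{4\pi}{\kappa_j}\int_0^\infty b(r)\sin(\kappa_jr)\sinh r\,dr .
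$$

A *test function* is $h(k)=\int\hat h(t)e^{ikt}dt$, with $\hat h$ even, smooth and supported in $|t|\le L_h$. Selberg's formula [2] reads
$$
\sum_jh(\kappa_j)=\frac V{2\pi^2}\int_0^\infty h(\kappa)\kappa^2d\kappa+\sum_\gamma W_\gamma\hat h(\ell_\gamma),
\qquad W_\gamma=\frac{\ell^0_\gamma}{2\cosh\ell_\gamma-2\cos\phi_\gamma}. \tag{2}
$$
The sum is over oriented closed geodesics, including repetitions. Here $\ell_\gamma$ is the length, $\ell_\gamma^0$ the primitive length and $\phi_\gamma$ the holonomy angle.

### B. Quantum Two Particle Problem

The free Hamiltonian is $H_0=-\Delta_1-\Delta_2-2$. Its bosonic and fermionic traces are
$$
N_\pm[h]=\tfrac12\sum_{i,j}h\Big(\sqrt{\kappa_i^2+\kappa_j^2}\Big)\pm\tfrac12\sum_jh(\sqrt2\kappa_j).
$$
Put $D_d(|r|)=(2\pi)^{-d}\int_{\mathbb R^d}h(|p|)e^{ip\cdot r}dp$, which vanishes for $|r|>L_h$. Applying (2) to each index gives
$$
\begin{aligned}
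N_\pm[h]={}&\tfrac12V^2D_6(0)+V\sum_\gamma W_\gamma D_4(\ell_\gamma)+\tfrac12\sum_{\gamma,\gamma'}W_\gamma W_{\gamma'}D_2\Big(\sqrt{\ell_\gamma^2+\ell_{\gamma'}^2}\Big)\\
&\pm2^{-5/2}VD_3(0)\pm2^{-3/2}\sum_\gamma W_\gamma D_1(\ell_\gamma/\sqrt2).
\end{aligned} \tag{3}
$$
This is the decomposition of Ref. [3], in a setting where it is exact.

We define the interaction by heat kernel renormalization, as Erman and Turgut [12] did in two dimensions. Let $\tau:H^2(M\times M)\to L^2(M)$ be restriction to the diagonal. It is bounded and has dense kernel. Put
$$
R_0(z)=(H_0-z)^{-1},\qquad \tilde{\mathcal G}(z)=\tau R_0(z),\qquad \mathcal G(z)=\tilde{\mathcal G}(\bar z)^* .
$$
Let $P_t$ be the operator whose kernel is the square of the heat kernel of $M$. For large negative $z$ define
$$
\Theta(z)=-\frac1{8\pi a}-\int_0^\infty\Big[e^{zt}P_t-(8\pi t)^{-3/2}\Big]dt . \tag{4}
$$
Section III A shows that this is self-adjoint on $H^1(M)$. Since $P_t=\tau e^{-tH_0}\tau^*$, we have $\Theta'=-\tilde{\mathcal G}\mathcal G$. This relation continues $\Theta$ to the resolvent set of $H_0$, with $\Theta(z)^*=\Theta(\bar z)$.

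We use Theorem 2.1 of Posilicano [13]. It states that if such a family has a bounded inverse at some real $z$, then
$$
R(z)=R_0(z)+\mathcal G(z)\Theta(z)^{-1}\tilde{\mathcal G}(z) \tag{5}
$$
is the resolvent of a self-adjoint operator $H$ equal to $H_0$ on $\ker\tau$. Equation (5) holds wherever $R_0(z)$ and $\Theta(z)^{-1}$ are bounded. The required invertibility is proved in Appendix B.

The subtraction in (4) removes the singularity $\int_0^\infty(8\pi t)^{-3/2}e^{-r^2/8t}dt=1/(8\pi r)$ at particle separation $r$. It encodes the Bethe–Peierls condition $\psi\propto1/r-1/a$, with scattering length $a$. The range of $\mathcal G$ consists of symmetric functions, so the fermionic spectrum is unchanged. We write the bosonic levels as $k_n^2$.

Throughout, we fix any $C_0\ge0$ and allow $-\infty<1/a\le C_0$. **All constants below are independent of $a$ in this range.** The range contains every negative $a$, the unitary limit $1/a=0$, and any given positive $a$.

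## III. Exact Calculation for the Two Particle System

### A. Separation of the Collisions

Write $z=k^2$ with $\operatorname{Im}k>0$. The kernel of $P_t$ is
$$
\sum_{g,g'\in\Gamma}p_t(r)p_t(r'),\qquad r=d(x,gy),\quad r'=d(x,g'y).
$$

The terms with $g=g'$ form a radial kernel, so they define a function of the Laplacian. A similar reduction is used to sum bubble diagrams in hyperbolic space [14]. Introduce
$$
w(u)=\frac\pi4\operatorname{sech}^2\frac{\pi u}2,\qquad
\langle b\rangle(\kappa)=\frac1\kappa\int_{-\infty}^\infty w(u)(\kappa+u)\,b(\kappa+u)\,du . \tag{6}
$$
Then $J(r)=\int w(u)e^{iur}du$ and $\langle1\rangle=1$. Since $J(r)\sin\kappa r=\int w(u)\sin[(\kappa+u)r]\,du$, a Gaussian integral shows that $p_t^2$ has the multiplier $(8\pi t)^{-3/2}\langle e^{-t\kappa^2/2}\rangle$. Performing the time integral in (4) gives
$$
\theta(\kappa,k)=\frac1{8\pi}\Big(\langle\omega\rangle-\frac1a\Big),\qquad
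\omega=\tfrac12\sqrt{\kappa^2-2k^2},\quad\operatorname{Re}\omega>0 . \tag{7}
$$
We also write $\theta$ for the operator with eigenvalues $\theta(\kappa_j,k)$, and we put $T=\theta^{-1}$.

The terms with $g\ne g'$ describe *flights*. A flight is an unordered pair of distinct geodesic segments from $x$ to $y$, one of which may have length zero. Its length is $\Phi=\sqrt{r^2+r'^2}$. The triangle inequality gives $\Phi\ge L_0:=\min_\gamma\ell_\gamma/\sqrt2$. By (1), the time integral of these terms is the smooth kernel
$$
Q(x,y)=2\sum_{\rm flights}J(r)J(r')G_6(k,\Phi),\qquad
G_6=\frac i4\Big(\frac k{2\pi\Phi}\Big)^2H^{(1)}_2(k\Phi). \tag{8}
$$
Thus
$$
\Theta=\theta-Q=\theta\,(1-TQ). \tag{9}
$$

We need two sets of bounds. Put $s_\pm=-i(\sqrt2k\pm\kappa)$ and $\mu=\min|s_\pm|$. Appendix A provides a constant $\eta$ such that, whenever $\sqrt2\operatorname{Im}k-|\operatorname{Im}\kappa|\ge\eta$ and $m\ge1$,
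$$
|\theta|\ge c\big(|\omega|+|a|^{-1}\big),\qquad
|\partial_\kappa^m\log\theta|\le C_m\mu^{-m},\qquad
|\partial_z^m\log\theta|\le C_m|\omega|^{-2m}. \tag{10}
$$
Appendix B provides a constant $\sigma$ such that, for $\operatorname{Im}k\ge\sigma$,
$$
\|T\|\le C,\qquad\|Q\|_1\le C|k|^4e^{-L_0\operatorname{Im}k}. \tag{11}
$$
Here $\|\cdot\|_1$ is the trace norm.

### B. The Trace Formula

Define
$$
I[\varphi]=\frac1{2\pi i}\int_{i\sigma-\infty}^{i\sigma+\infty}h'(k)\varphi(k)\,dk,\qquad
F(\kappa)=I[\log\theta(\kappa,\cdot)].
$$
Appendix B derives from (5) and (9) the identity
$$
\sum_nh(k_n)-N_+[h]=\sum_jF(\kappa_j)-\sum_{1\le n\le L_h/L_0}\frac1nI\big[\operatorname{Tr}(TQ)^n\big]. \tag{12}
$$

The key observation is that $F$ is itself a test function. Define $h_1$ by $\hat h_1=2\hat h'(t)/t$. It is a test function with $\partial_zh_1=h$, so we may integrate by parts in $z$ as often as we like. In the region of (10) we have $|\kappa^2-2k^2|\ge1$, and hence
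$$
|\omega|^{-2}\le C(1+|k|)^2(1+|\kappa|)^{-2}.
$$
Raising the contour continues $F$ to an even entire function. Placing it at $\operatorname{Im}k=\sigma+|\operatorname{Im}\kappa|/\sqrt2$ and using the last bound in (10) gives, for every $m$,
$$
|F(\kappa)|\le C_m(1+|\kappa|)^{-2m}e^{L_h|\operatorname{Im}\kappa|/\sqrt2}.
$$
By the Paley–Wiener theorem, $\hat F$ is smooth and supported in $|t|\le L_h/\sqrt2$.

We may therefore apply (2) to $F$, which gives our main result. *For every test function $h$,*
$$
\boxed{\;\sum_nh(k_n)=N_+[h]+\frac V{2\pi^2}\int_0^\infty F(\kappa)\kappa^2d\kappa
+\sum_\gamma W_\gamma\hat F(\ell_\gamma)-\sum_{n\ge1}\frac1nI\big[\operatorname{Tr}(TQ)^n\big].\;} \tag{13}
$$
*Both sums on the right are finite: only $\ell_\gamma\le L_h/\sqrt2$ and $n\le L_h/L_0$ contribute.*

We call the three new contributions the smooth, pair and collision terms. They vanish as $a\to0^-$, by dominated convergence, leaving (3).

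## IV. Semiclassical Calculations

To examine the spectrum near a large wavenumber $K$, take
$$
h(k)=\chi(k-K)+\chi(k+K). \tag{14}
$$
Here $\chi$ is a fixed real test function, and $\hat\chi$ vanishes near $t=0$. We shall prove that
$$
\sum_nh(k_n)=2\pi\sum_{\substack{\text{orbits with}\\L\in\operatorname{supp}\hat\chi}}\Big[\hat\chi(L)\operatorname{Re}\big(\mathcal Ae^{iKL}\big)+{\rm error}\Big]+O(K^{-\infty}). \tag{15}
$$
The sum is finite, and the orbits are as follows.

| Orbit | Length $L$ | Amplitude $\mathcal A$ |
|---|---|---|
| cross, $\gamma$ | $\ell_\gamma$ | $\frac{VW_\gamma}\pi\big(\frac K{2\pi L}\big)^{3/2}e^{-3\pi i/4}$ |
| dynamical, $(\gamma,\gamma')$ | $\sqrt{\ell_\gamma^2+\ell_{\gamma'}^2}$ | $\frac{W_\gamma W_{\gamma'}}{2\pi}\big(\frac K{2\pi L}\big)^{1/2}e^{-\pi i/4}$ |
| exchange, $\gamma$ | $\ell_\gamma/\sqrt2$ | $W_\gamma/(2\sqrt2\pi)$ |
| pair, $\gamma$ | $\sqrt2\ell_\gamma$ | Eq. (20) |
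| collision | $\sum_j\Phi_j$ | Eqs. (23), (24) |

The error is $O(1/K)$ for a pair orbit and $O(|\mathcal A|/K)$ for every other orbit.

One rule is used repeatedly. Write $k=k_r+i\sigma$. Call $b$ a *symbol of order $m$* if $|\partial^jb/\partial k_r^j|\le C_jk_r^{m-j}$ for large $k_r$. Suppose that $\varphi=b\,e^{ikL}$ there, and that $\varphi(-\bar k)=\overline{\varphi(k)}$. Taylor expansion of $b$ about $K$ gives
$$
I[\varphi]=2\pi\hat\chi(L)\operatorname{Re}\Big(-\frac L\pi\,b\,e^{iKL}\Big)+O(K^{m-1}), \tag{16}
$$
with $b$ evaluated at $k_r=K$. If $L\notin\operatorname{supp}\hat\chi$, every term of the Taylor expansion integrates to zero and $I[\varphi]=O(K^{-\infty})$.

### A. Cross, Dynamical and Exchange Terms

By the asymptotics of Bessel functions, $D_d(r)$ corresponds to the density
$$
\frac1\pi\Big(\frac k{2\pi r}\Big)^{(d-1)/2}\cos\Big(kr-\frac{(d-1)\pi}4\Big)
$$
with relative corrections $O(1/k)$. Inserting this in (3) gives the first three rows of the table. The second row, summed over both symmetry classes, is the formula of Ref. [3] for isolated orbits.

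### B. Smooth Term

The volume term in (13) is the analogue of the Beth–Uhlenbeck correction [15]. We check that it does not oscillate. After integration by parts, it is a constant multiple of $\int h_1\varphi\,dz$, where
$$
\varphi(k)=\int_{-\infty}^\infty\kappa^2\,\partial_z^2\log\theta\,d\kappa .
$$

Let $\langle\cdot\rangle_v$ denote (6) with an even weight $v$ in place of $w$. Put $\mathcal E=k\partial_k+\kappa\partial_\kappa$. Rescaling $u$ shows that
$$
\mathcal E\langle\omega^p\rangle_v=\langle\omega^p\rangle_{(p+1)v+uv'}.
$$
The bound (A2) then gives $\mathcal E^j\partial_z^2\log\theta=O(|\omega|^{-4})$ for every $j$. Under the integral defining $\varphi$, the operator $k\partial_k$ acts as $\mathcal E+3$. Hence $\varphi$ is a symbol, and its Fourier transform is smooth away from $t=0$.

Since $\hat h_1$ vanishes near $t=0$, this term is $O(K^{-\infty})$. So are the terms $D_6(0)$ and $D_3(0)$.

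### C. Pair Term

Three integrations by parts give $\hat F(\ell)=I[\psi]$, with
$$
\psi(k)=\Big(\frac i\ell\Big)^3\frac1{2\pi}\int_{-\infty}^\infty e^{i\kappa\ell}\,\partial_\kappa^3\log\theta\,d\kappa . \tag{17}
$$
Split the integral smoothly into two windows $|\kappa\mp\sqrt2k_r|\le\delta k_r$, with $\delta$ small, and a remainder. In the remainder $\mu\ge c(k_r+|\kappa|)$. Further integration by parts and (10) show that it is $O(k_r^{-\infty})$. The windows surround the thresholds at which all the energy is in the centre of mass.

In the window around $+\sqrt2k_r$, use the variable $s=s_-$, so that $\kappa=\sqrt2k-is$. Then
$$
\langle\omega\rangle=\frac12\int w(u)\Big(1+\frac u\kappa\Big)(s+iu)^{1/2}\big(-2\sqrt2ik-s-iu\big)^{1/2}du . \tag{18}
$$
Values $|u|>\delta k_r$ contribute an exponentially small amount. Differentiating (18) at fixed $s$ and using (10) gives
$$
|\partial_k^j\partial_s^3\log\theta|\le C_j|s|^{-3}k_r^{-j}.
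$$
This window therefore contributes $e^{i\sqrt2k\ell}$ times a symbol of order zero. The other window likewise contributes $e^{-i\sqrt2k\ell}$ times a symbol. The pair term is thus negligible unless $\sqrt2\ell\in\operatorname{supp}\hat\chi$.

To find the amplitude, put
$$
Z(s)=\int w(u)(s+iu)^{1/2}du,\qquad c_K=2^{-1/4}e^{-i\pi/4}\sqrt K,\qquad\beta=\frac1{ac_K}. \tag{19}
$$
For $\operatorname{Re}s\ge\eta$ we have $Z=s^{1/2}[1+O(|s|^{-2})]$ and $\operatorname{Re}(c_Ks^{1/2})>0$. It follows that $|Z-\beta|\ge c(|s|^{1/2}+|\beta|)$ for large $K$ and $\eta$.

Only $|k-K|\le\sqrt K$ matters in $I[\psi]$. There (18) gives $8\pi\theta=c_K(Z-\beta+E)$, with
$$
|\partial_s^jE|\le C_j|s|^{1/2-j}\,\frac{|s|+|k-K|}K .
$$
Consequently $\partial_s^3\log\theta$ and $\partial_s^3\log(Z-\beta)$ differ by $O\big(|s|^{-2}(1+|k-K|)/K\big)$. This is integrable in $s$, and extending the window to the whole line costs only $O(K^{-2})$.

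The first window therefore contributes
$$
e^{i\sqrt2k\ell}\Big[-\frac{B(\ell,\beta)}\ell+O\Big(\frac{1+|k-K|}K\Big)\Big],
$$
with $B$ defined below. In the second window $e^{s\ell}$ is replaced by $e^{-s\ell}$, and the leading integral vanishes on closing the contour to the right. As in (16), we obtain
$$
\mathcal A_{\rm pair}=\frac{\sqrt2}\pi W_\gamma B(\ell_\gamma,\beta),\qquad
B(\ell,\beta)=\frac1{2\pi i}\int_{\eta-i\infty}^{\eta+i\infty}e^{s\ell}\frac{Z'(s)}{Z(s)-\beta}\,ds . \tag{20}
$$

The function $Z$ can be evaluated. From (6),
$$
Z'(s)=\frac1{2\sqrt\pi}\int_0^\infty r^{-1/2}J(r)e^{-sr}dr=\frac12\sum_{n\ge0}(s+2n+1)^{-3/2}.
$$
Matching the behaviour at large $s$ gives
$$
Z(s)=\lim_{N\to\infty}\Big[\sqrt{s+2N}-\sum_{n<N}\frac1{\sqrt{s+2n+1}}\Big]=-\frac1{\sqrt2}\,\zeta\Big(\frac12,\frac{s+1}2\Big). \tag{21}
$$
The same Hurwitz function describes two atoms in a harmonic waveguide [16]. Here the unstable orbit plays the part of a waveguide with imaginary frequency.

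For fixed $a\ne0$ we have $\beta\to0$, so $B(\ell,\beta)=B(\ell,0)+O(K^{-1/2})$. This limit is not zero. By (21), $Z$ maps the upper half plane into itself and increases from $-\infty$ on $(-1,\infty)$. By (19), $Z(0)>0$. Hence $Z$ has a single zero $-\nu$ on that interval, with $0<\nu<1$.

The exponential representation of such functions [17] states that
$$
\frac{Z'(s)}{Z(s)}=\int_{-\infty}^\infty\frac{\xi(y)\,dy}{(s+y)^2},\qquad
\xi(y)=\frac1\pi\arg Z(-y+i0)\in[0,1].
$$
Therefore $B(\ell,0)=\ell\int\xi(y)e^{-y\ell}dy$. Since $\xi=0$ for $y<\nu$ and $\xi=1$ for $\nu<y<1$,
$$
e^{-\nu\ell}-e^{-\ell}\le B(\ell,0)\le e^{-\nu\ell}. \tag{22}
$$

### D. Collision Term

Flights with $\Phi>L_h+1$ do not contribute to $I[\operatorname{Tr}(TQ)^n]$, as shown in Appendix B. We remove them with a smooth cutoff. The remaining kernel is a locally finite sum of terms $e^{ik\Phi}$ times a symbol, and
$$
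G_6=\frac1{2k}\Big(\frac k{2\pi\Phi}\Big)^{5/2}e^{i(k\Phi-3\pi/4)}\big[1+O(1/k)\big].
$$

Let $v\ne v'$ be the initial velocities of the two segments of a flight, each traversed in unit time. Then
$$
-\nabla_x\Phi=\frac{v+v'}\Phi,\qquad|\nabla_x\Phi|^2=2-\frac{|v-v'|^2}{\Phi^2}.
$$
The retained flights form a compact set, so $|\nabla_x\Phi|^2\le2-3\delta$ for some $\delta>0$. Flights thus stay away from the threshold. Up to $O(k_r^{-\infty})$ in trace norm, we may insert between $T$ and $Q$ a smooth cutoff to $\kappa^2/k_r^2\le2-\delta$.

On this range, Appendix A gives a complete expansion of $\theta$ in smooth functions of $\kappa^2/k_r^2$. By the semiclassical functional calculus [18], the truncated $T$ is a pseudodifferential operator with principal symbol $8\pi/(\omega-1/a)$. Multiplied by $k_r+|a|^{-1}$, it has symbol bounds uniform in $a$, by (10).

Acting on a flight, this operator evaluates its symbol at $\kappa=k_r|\nabla_x\Phi|$. There $\omega=-iq$ to leading order, where $q$ is the relative momentum. The flight is therefore multiplied by $8\pi f(q)[1+O(1/k_r)]$, with
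$$
f(q)=-\frac1{1/a+iq},\qquad q=\frac{k_r|v-v'|}{2\Phi}.
$$
This is the usual $s$-wave scattering amplitude.

The trace $\operatorname{Tr}(TQ)^n$ is now an oscillatory integral over closed chains of $n$ flights, $x_1\to\dots\to x_n\to x_1$. Its phase is $L=\sum_j\Phi_j$. Stationarity in $x_j$ says that total momentum is conserved at that collision. We call the stationary chains *collision orbits*. Chains that differ by a cyclic relabelling are counted separately. Related variational problems in flat space are studied in Ref. [19].

Appendix C shows that every component of the space of chains contains exactly one critical set, of one of two types:

1. An isolated minimum, at which the $3n\times3n$ Hessian $L''$ is positive definite.
2. A circle of minima, with all flights along one primitive closed geodesic of length $\ell^0$. The circle has length $\sqrt n\,\ell^0$, and $L''$ is positive definite transverse to it.

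Stationary phase therefore applies to every orbit. In the first case each collision point supplies a factor $(2\pi/k)^{3/2}e^{3\pi i/4}$, which cancels the constant phase of $G_6$. The remaining constants combine to $4f$ per collision. With (16) this gives
$$
\mathcal A_{\rm coll}=\frac L{n\pi}\,\frac1{\sqrt{\det L''}}\prod_{j=1}^n\frac{4f(q_j)J(r_j)J(r_j')}{\Phi_j^{5/2}}, \tag{23}
$$
where the $q_j$ are evaluated at $k_r=K$. There is no Maslov index.

In the second case one Gaussian integral becomes an integral around the circle, so in (23) we replace
$$
\frac1{\sqrt{\det L''}}\;\longrightarrow\;\Big(\frac K{2\pi}\Big)^{1/2}e^{-i\pi/4}\frac{\sqrt n\,\ell^0}{\sqrt{\det{}'L''}} . \tag{24}
$$
The prime omits the zero eigenvalue. This completes the proof of (15).

### E. Discussion

As a check, let one particle rest on $\gamma$ while the other goes around it. This is a circle of orbits with $n=1$ and $q=K/2$. The two nonzero eigenvalues of $L''$ both equal $2(\cosh\ell_\gamma-\cos\phi_\gamma)/\sinh\ell_\gamma$. Equations (23) and (24) then give
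$$
\frac{\mathcal A_{\rm coll}}{\mathcal A_{\rm cross}}=\frac{8\pi if\,\ell_\gamma}{KV}.
$$
Since $\operatorname{Im}f=q|f|^2$, the real part is $-\frac12(8\pi|f|^2)\ell_\gamma/V$. This is the expected attenuation of a wave by a target of density $1/V$ with the bosonic cross section $8\pi|f|^2$.

The pair orbit of $\gamma$ has the same length as the exchange orbit of $\gamma^2$, and both amplitudes are of order $K^0$. For fixed $a$, (22) shows that their high energy ratio grows like $4e^{(1-\nu)\ell_\gamma}$ for long orbits. Thus any fixed nonzero scattering length changes the trace formula at the order at which exchange enters. The limits $a\to0^-$ and $K\to\infty$ do not commute, and (20) describes the crossover at $|a|\sim K^{-1/2}$.

Finally, *for fixed $a\ne0$, the singular support of $\sum_n\cos k_nt$ on $t>0$ is exactly the set of lengths in the table.* Equation (15) excludes all other singularities. To rule out cancellation at a listed length, consider the strongest type of orbit present.

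- Cross, dynamical and exchange terms have the distinct orders $K^{3/2}$, $K^{1/2}$ and $K^0$. Within each type the amplitudes have a common phase.
- Pair orbits and circles of collision orbits occur only at cross or dynamical lengths (see Appendix C), where they are of lower order.
- If only isolated collision orbits are present, those with the least $n$ dominate. Since $f\sim i/q$, their leading amplitudes all have the phase $i^n$.

## V. Conclusion

We have obtained an exact trace formula for two identical particles with a nonperturbative contact interaction in a chaotic space. It contains the noninteracting terms of Ref. [3], together with pair and collision terms whose semiclassical amplitudes are explicit. Both new terms come from the factorization (9). The first factor describes particles that travel together, and the second describes particles that separate and meet again.

The derivation uses constant curvature, three dimensions and zero range. The asymptotic statements concern a fixed range of orbit lengths. We have not treated billiards, where collisions near the wall need separate analysis, or more than two particles.

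## Appendix A: Estimates for $\theta$

Assume that $\operatorname{Re}s_\pm\ge\eta$, with $\eta$ large. Since $\omega=\frac12\sqrt{s_+}\sqrt{s_-}$, we have
$$
|\omega|\ge\mu/2,\qquad\operatorname{Re}\omega\ge\tfrac12(\operatorname{Re}s_+\operatorname{Re}s_-)^{1/2}\ge\eta/2 .
$$
A real shift $\kappa\to\kappa+u$ changes each $|s_\pm|$ by at most a factor $1+|u|$. Hence, for real $p$,
$$
|\partial_\kappa^m\omega^p(\kappa+u)|\le C(1+|u|)^C|\omega(\kappa)|^p\mu^{-m}. \tag{A1}
$$

Let $v$ be an even weight that decays exponentially together with its derivatives. For $|\kappa|\ge1$, (A1) gives $\langle\omega^p\rangle_v=O(|\omega|^p)$. This function is holomorphic at $\kappa=0$, because $v$ and $\omega$ are even. The maximum principle and Cauchy's estimates on unit discs, with $\eta$ increased slightly, then give
$$
|\partial_\kappa^m\langle\omega^p\rangle_v|\le C|\omega|^p \tag{A2}
$$
throughout the region.

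Put $v_1(u)=\int_u^\infty u'v(u')du'$, which is a weight of the same kind. Since $\partial_\kappa\omega^p=\frac p4\kappa\omega^{p-2}$, integration by parts gives
$$
\langle\omega^p\rangle_v=v*\omega^p+\frac p4\langle\omega^{p-2}\rangle_{v_1}. \tag{A3}
$$
Iterate this $N$ times, starting from $v=w$. By (A2), the remainder and its derivatives are $O(|\omega|^p\mu^{-2N})$. Expand the convolutions by Taylor's formula, using (A1) and the evenness of the weights. Taking $2N\ge m+2$ yields
$$
\big|\partial_\kappa^m\big(\langle\omega^p\rangle-\omega^p\big)\big|\le C|\omega|^p\mu^{-m-2}. \tag{A4}
$$

When $\mu\ge c|k|$, continuing the expansion gives a complete asymptotic series for $\langle\omega\rangle$. Its terms are polynomials in $\kappa^2$ and $\omega^{\pm1}$, homogeneous of degrees $1,-1,-3,\dots$ in $(\kappa,k)$. This is the expansion used in Section IV D. It also holds at the finitely many imaginary $\kappa_j$.

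If $a<0$, then $|\omega-1/a|^2\ge|\omega|^2+a^{-2}$, because $\operatorname{Re}\omega>0$. If $0\le1/a\le C_0$, take $\eta\ge4C_0$, so that $|\omega-1/a|\ge|\omega|/2$. In both cases $\operatorname{Re}(\omega-1/a)>0$, and (A4) gives
$$
8\pi\theta=(\omega-1/a)\big[1+O(\mu^{-2})\big].
$$
For large $\eta$ this proves the first bound in (10) and defines $\log\theta$. The second bound follows from (A1), (A4) and the chain rule. The third follows from (A2) and $\partial_z\omega^p=-\frac p4\omega^{p-2}$.

## Appendix B: The Determinant Identity

**Bounds on $Q$.** For $\Phi\ge L_0$ and $\operatorname{Im}k\ge1$, the Hankel asymptotics give
$$
|\partial_\Phi^mG_6|\le C|k|^{3/2+m}e^{-\Phi\operatorname{Im}k}.
$$
There are $O(e^{4L})$ flights from $x$ to $y$ with $\Phi\le L$. Derivatives of $\Phi$ and $J(r)J(r')$ grow at most polynomially in $\Phi$. Since $(1-\Delta)^{-1}$ is Hilbert–Schmidt, the $C^2$ norm of a kernel controls its trace norm.

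This proves (11), provided $\sigma\ge5$ and $\sqrt2\sigma\ge\eta+1$. It also shows that flights with $\Phi\ge L$ contribute at most $C_L|k|^4e^{-L\operatorname{Im}k}$ to $\|Q\|_1$.

After increasing $\sigma$, we have $\|TQ\|_1\le\frac12$ in
$$
\Omega=\big\{\operatorname{Im}k\ge\sigma+(8/L_0)\log(1+|\operatorname{Re}k|)\big\}.
$$
There $\Theta^{-1}=(1-TQ)^{-1}T$ is bounded. This justifies (5) and shows that the spectrum of $H$ lies above $-\sigma^2$.

**Traces.** By Weyl's law and (10), the $j$th singular values of $R_0$ and $\Theta^{-1}$ are $O(j^{-1/3})$. For large negative $z$, we have $\mathcal G^*\mathcal G=-\theta'+Q'$ with $\theta'=O(|\omega|^{-1})$. Hence the singular values of $\mathcal G$ are $O(j^{-1/6})$. The resolvent identity extends this to other $z$. By (5), $H$ has discrete spectrum and $R^4$ is trace class.

We have $\mathcal G'=R_0\mathcal G$ and $(\Theta^{-1})'=\Theta^{-1}\tilde{\mathcal G}\mathcal G\Theta^{-1}$. Each $z$ derivative therefore gains at least a factor $j^{-1/3}$. After three derivatives of (5), every term is trace class, and remains so when its factors are permuted cyclically. Thus
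$$
6\operatorname{Tr}(R^4-R_0^4)=-\operatorname{Tr}\partial_z^3(\Theta^{-1}\Theta').
$$

Put $S=1-TQ$, so that $\Theta^{-1}\Theta'=S^{-1}T\theta'S+S^{-1}S'$. The operator
$$
S^{-1}T\theta'S-T\theta'=S^{-1}[TQ,T\theta']
$$
is trace class. Its trace is zero because $S$ commutes with $TQ$. Consequently
$$
6\operatorname{Tr}(R^4-R_0^4)=-\sum_j\partial_z^4\log\theta(\kappa_j,k)-\partial_z^4\log\det(1-TQ). \tag{B1}
$$

**Contour integration.** Let $h_3$ be the third antiderivative of $h$ in $z$, constructed as in Section III B. Multiply (B1) by $h_3/2\pi i$ and integrate counterclockwise along the image of $\partial\Omega$ under $z=k^2$.

On and inside this contour $h_3$ decays faster than any power, while all other factors are polynomially bounded on it. Cauchy's formula turns the left side into $\operatorname{Tr}h(\sqrt H)-\operatorname{Tr}h(\sqrt{H_0})$. The fermionic parts cancel, so this is the left side of (12).

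On the right, integrate by parts term by term. Expand $\log\det(1-TQ)=-\sum_n\operatorname{Tr}(TQ)^n/n$, which converges uniformly on $\partial\Omega$. Then lower the contour in each term to $\operatorname{Im}k=\sigma$. This gives the right side of (12), summed over all $n$.

Finally, $|h'(k)|\le C_N|k|^{-N}e^{L_h\operatorname{Im}k}$ for every $N$. By (11), any term with $nL_0>L_h$ vanishes when its contour is sent to $\operatorname{Im}k=+\infty$. The same argument removes every flight with $\Phi>L_h+1$.

## Appendix C: Classification of Collision Orbits

The closed chains of $n$ flights form a covering space of $M^n$. On it $L$ is smooth, because $\Phi\ge L_0$, and has compact sublevel sets.

Move the collision points along geodesics with velocities $\xi_j$. The $j$th flight lifts to a geodesic $c$ of $\mathbb H^3\times\mathbb H^3$, parametrized by $t\in[0,1]$. Let $Y=(Y_1,Y_2)$ be its variation field. The second variation formula gives
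$$
\Phi\,\Phi''=\int_0^1\Big(|\dot Y|^2+r^2|Y_1^\perp|^2+r'^2|Y_2^\perp|^2\Big)dt-\frac1{\Phi^2}\Big(\int_0^1\langle\dot Y,\dot c\rangle\,dt\Big)^2 .
$$
By the Cauchy–Schwarz inequality this is nonnegative. Hence $L$ is convex on the universal cover of each component. Each component therefore has a nonempty connected set of minima and no other critical points.

Equality holds only if $\dot Y=\lambda\dot c$ for a constant $\lambda$, and each $Y_i$ is tangent to its segment when that segment has positive length. Suppose this happens with $\xi_j\ne0$. Both segments then lie on the line through the lifted point $x_j$ in the direction of $\xi_j$. They have signed lengths $b\ne b'$, and
$$
Y_1(1)=(|\xi_j|+\lambda b)\,e,\qquad Y_2(1)=(|\xi_j|+\lambda b')\,e,
$$
where $e$ is the unit tangent to the line.

These vectors cannot both vanish. Both are lifts of $\xi_{j+1}$, so a nontrivial element of $\Gamma$ maps one to the other and preserves the line. It cannot reverse the line, since it has no fixed point. It therefore translates the line, which projects to a closed geodesic. Thus $\lambda=0$, and $\xi_{j+1}$ is the transport of $\xi_j$ along that geodesic.

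Repeating this around the chain shows that $L''$ is positive definite unless the whole chain runs along one closed geodesic. In that case its kernel is spanned by the common translation of the collision points. This translation preserves stationarity and the spectrum of $L''$. It first returns the chain to itself after a distance $\ell^0$, so the critical circle has length $\sqrt n\,\ell^0$.

On such a circle, order the signed lengths so that $b_j>b_j'$. Momentum conservation and $b_j^2+b_j'^2=\Phi_j^2$ show that $(b_j,b_j')/\Phi_j$ is independent of $j$. Both $\sum_jb_j$ and $\sum_jb_j'$ are integer multiples of $\ell^0$. Hence $L=\ell^0\sqrt{p^2+p'^2}$ for integers $p$ and $p'$, which is the length of a cross or dynamical orbit.
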